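# An elementary proof of the spectral asymptotics for Robin problems with bounded coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grubb determined the asymptotic behavior of the s-numbers of the difference between two Robin resolvents of a second-order elliptic operator, for piecewise Hölder boundary coefficients. We give a short proof that covers all bounded measurable complex coefficients. The resolvent difference is approximated by operators that are diagonal in a system of exponential functions on small boxes at the boundary, and their s-numbers are found by counting lattice points. The only elliptic regularity used is the $H^2$ estimate for the Neumann problem. No pseudodifferential operators occur, and no spectral asymptotics are quoted, not even for smooth coefficients.

## Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Sigma$, and put $d=n-1$. Let

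$$Au=-\sum_{j,k=1}^n\partial_j(a_{jk}\partial_ku)+a_0u$$

be strongly elliptic, with coefficients in $C^\infty(\overline\Omega)$. We suppose that the form $a(u,v)=\sum(a_{jk}\partial_ku,\partial_jv)+(a_0u,v)$ is Hermitian and that, for some $c>0$,

$$a(u,u)\ge c\|u\|_1^2-C\|u\|_0^2,\qquad u\in H^1(\Omega).\tag{0.1}$$

Replacing $a_{jk}$ by $\frac12(a_{jk}+\overline{a_{kj}})$ and $a_0$ by $\operatorname{Re}a_0$ does not change the form, so we take the matrix $(a_{jk})$ to be Hermitian. Write $\gamma_0u=u|_\Sigma$ and $\nu u=\sum n_j\gamma_0(a_{jk}\partial_ku)$, where $\vec n$ is the inner unit normal. For a complex function $\beta\in L_\infty(\Sigma)$, the realization $A_\beta$ of the Robin condition $\nu u=\beta\gamma_0u$ is the operator in $L_2(\Omega)$ associated with

$$a_\beta(u,v)=a(u,v)+(\beta\gamma_0u,\gamma_0v)_\Sigma,\qquad u,v\in H^1(\Omega).$$

Our subject is the operator

$$G=(A_{b_1}-\lambda)^{-1}-(A_{b_2}-\lambda)^{-1}.$$

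Birman [B62] proved that a Robin resolvent and the Dirichlet resolvent differ by an operator with s-numbers $O(j^{-2/d})$. Two Robin resolvents are closer to each other: for the Laplacian, Behrndt, Langer, Lobanov, Lotoreichik and Popov [BLLLP10] placed $G$ in the Schatten classes of order $p>d/3$. When the $b_i$ are smooth, the convergence of $s_j(G)j^{3/d}$ follows from Grubb's theorem on singular Green operators [G84].

In [G11], Grubb proved this convergence for coefficients that are piecewise $C^\varepsilon$, or piecewise in $H^r_p$ with $r>d/p$, with jumps along smooth hypersurfaces. Besides [G84], her proof uses a Krein formula, parameter-elliptic estimates, Seeley's fractional powers, and Laptev's estimate for truncated pseudodifferential operators.

Rozenblum [R26] later replaced the regularity hypotheses by integrability conditions, for real $b_i$ and real $\lambda$, and also separated the positive and negative eigenvalues. He extends the asymptotics known for regular coefficients by means of eigenvalue estimates for Birman–Schwinger operators with singular measures.

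Our purpose is to obtain Grubb's theorem directly, without passing through the smooth case. To describe the limit, let $\xi\neq0$ be tangent to $\Sigma$ at $x$. By strong ellipticity there is exactly one vector $\zeta=\xi+\tau\vec n$ with

$$\sum a_{jk}(x)\zeta_j\zeta_k=0,\qquad \operatorname{Im}\tau>0.$$

Put

$$\kappa=\operatorname{Im}\tau,\qquad \Lambda=-i\sum a_{jk}(x)n_j\zeta_k,\qquad q(x,\xi)=\frac1{2\kappa\Lambda^2}.\tag{0.2}$$

We check in Lemma 1.2 that $\Lambda>0$. For $A=-\Delta$ one has $\kappa=\Lambda=|\xi|$.

**Theorem 0.1.** *Let $b_1,b_2\in L_\infty(\Sigma)$ be complex valued, and let $\lambda\in\varrho(A_{b_1})\cap\varrho(A_{b_2})$. Then*

$$s_j(G)\,j^{3/d}\to C_0^{3/d}\quad\text{as }j\to\infty,$$

*where*

$$C_0=\frac1{d(2\pi)^d}\int_\Sigma\int_{|\xi|=1}\big(|b_2-b_1|\,q(x,\xi)\big)^{d/3}\,d\omega(\xi)\,d\sigma(x).\tag{0.3}$$

The coefficients admitted in [G11] are bounded, so this contains Theorems 0.1, 2.5 and 3.4 of that paper (numbered as in the preprint of September 2010). The constant agrees with (2.17) there, since in Grubb's notation $\|\tilde k^0\|^2=1/(2\kappa)$ and $p^0=-1/\Lambda$. Unbounded coefficients, as in [R26], are not considered here.

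The proof runs as follows. Up to a negligible error, $G=T^*(b_2-b_1)T$, where $T$ is the boundary trace of the Neumann resolvent. In a half-space with constant coefficients, Green's formula gives each Fourier coefficient of $Tf$ as the scalar product of $f$ with a decaying exponential. We use this formula, with frozen coefficients, on each cube of a fine grid in $\Sigma$. The resulting approximation to $T$ has explicit singular vectors, each supported over a single cube. A step function therefore acts diagonally on them, and its jumps need no attention.

Several ingredients are borrowed. The Neumann problem serves as reference problem in [BLLLP10], and a reduction to $T^*(b_2-b_1)T$ by means of forms is in [R26]. Freezing coefficients on small cubes and passing to the limit by Lemma 2.1 is the scheme of Birman and Solomyak [BS72]. Lemma 2.2 is a simple case of the familiar splitting into a Hilbert–Schmidt part and a part of small norm, as in Cwikel [C77]. The step that replaces the pseudodifferential theory is Proposition 3.2.

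We take for granted the Lax–Milgram lemma, the Rellich and trace theorems, elementary properties of s-numbers [GK69], and the regularity statement (1.2) below. Everything else is proved here.

## 1. The Robin resolvents

Put $b=b_2-b_1$ and $R_\beta(z)=(A_\beta-z)^{-1}$. Since $\gamma_0:H^1(\Omega)\to L_2(\Sigma)$ is compact, we have $\|\gamma_0u\|^2\le\varepsilon\|u\|_1^2+C_\varepsilon\|u\|_0^2$ for every $\varepsilon>0$. Hence we can fix $\mu>0$ such that

$$\operatorname{Re}a_\beta(u,u)+\mu\|u\|_0^2\ge\tfrac c2\|u\|_1^2\quad\text{for }\beta=0,\ \bar b_1,\ b_2 .$$

For these $\beta$, the Lax–Milgram lemma gives $-\mu\in\varrho(A_\beta)$ and $A_\beta^*=A_{\bar\beta}$. For $z\in\varrho(A_\beta)$, the function $u=R_\beta(z)f$ satisfies

$$a_\beta(u,v)-z(u,v)=(f,v),\qquad v\in H^1(\Omega).\tag{1.1}$$

The operator $R_\beta(z)$ is bounded into $H^1(\Omega)$, and so is compact in $L_2(\Omega)$.

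For the Neumann resolvent $R=R_0(-\mu)$ we use the standard regularity theorem for coercive forms with smooth coefficients on smooth domains ([M00], Theorem 4.18):

$$R:L_2(\Omega)\to H^2(\Omega)\ \text{ is bounded.}\tag{1.2}$$

Define

$$T=\gamma_0R:L_2(\Omega)\to L_2(\Sigma).$$

By (1.2) and the trace theorem, $T$ is bounded into $H^{3/2}(\Sigma)$.

**Lemma 1.1.** *One has $G=S_1^*bS_2$, where $S_i=(1+K_i)T(1+K_i')$ with compact operators $K_i$, $K_i'$.*

*Proof.* Let $u=R_{b_2}(\lambda)f$ and $v=R_{b_1}(\lambda)^*g=R_{\bar b_1}(\bar\lambda)g$. By (1.1),

$$(Gf,g)=(f,v)-(u,g)=a_{b_2}(u,v)-a_{b_1}(u,v)=(b\gamma_0u,\gamma_0v)_\Sigma .$$

Thus $G=S_1^*bS_2$ with $S_1=\gamma_0R_{\bar b_1}(\bar\lambda)$ and $S_2=\gamma_0R_{b_2}(\lambda)$.

Let $\beta$ be $\bar b_1$ or $b_2$. Let $P_\beta:L_2(\Sigma)\to H^1(\Omega)$ be the bounded operator sending $\psi$ to the solution $u$ of $a_\beta(u,v)+\mu(u,v)=(\psi,\gamma_0v)_\Sigma$, $v\in H^1(\Omega)$. Since

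$$a_\beta(Rf,v)+\mu(Rf,v)=(f,v)+(\beta Tf,\gamma_0v)_\Sigma,$$

we have $R=R_\beta(-\mu)+P_\beta\beta T$. Together with the resolvent identity, this gives

$$\gamma_0R_\beta(z)=(1-\gamma_0P_\beta\beta)\,T\,\big(1+(z+\mu)R_\beta(z)\big).$$

Both $\gamma_0P_\beta$ and $R_\beta(z)$ are compact. ∎

We shall work in coordinates without Jacobian factors. After a rigid motion, $\Omega$ is given near a boundary point by $x_n>\Phi(x')$. With $J=(1+|\nabla\Phi|^2)^{1/2}$, put

$$y=\Big(\int_0^{x_1}J(s,x_2,\dots,x_d)\,ds,\ x_2,\dots,x_d\Big),\qquad t=\frac{x_n-\Phi(x')}{J(x')}.$$

Then $\Omega$ is given by $t>0$, and $dx=dy\,dt$. On $\Sigma$ we have $d\sigma=dy$ and $\nabla t=\vec n$. All charts below are of this kind, and in them $\partial_n$ means $\partial_t$.

In a chart the form $a$ has the same shape as before, with a new Hermitian matrix that we again call $(a_{jk})$. The covector $\zeta$ becomes $(\xi,\tau)$ with $\xi\in\mathbb R^d$, and

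$$\sum a_{jk}\zeta_j\zeta_k=0,\qquad \kappa=\operatorname{Im}\tau,\qquad\Lambda=-i\sum_ka_{nk}\zeta_k.\tag{1.3}$$

Indeed, because $\nabla t=\vec n$, the change of coordinates only adds a real number to $\tau$. Because $d\sigma=dy$, it preserves volume in $\xi$.

**Lemma 1.2.** *The functions $\kappa$ and $\Lambda$ are positive, continuous in $(x,\xi)$ for $\xi\ne0$, and homogeneous of degree $1$ in $\xi$.*

*Proof.* Only $\Lambda>0$ requires an argument. Since $\bar\zeta=\zeta-(0,2i\kappa)$, (1.3) gives

$$2\kappa\Lambda=\sum a_{jk}(x)\zeta_k\bar\zeta_j .$$

This settles the case of a positive definite matrix. In general, insert $u=\psi(y,t)e^{iN(y\cdot\xi+t\tau)}$ in (0.1), with $\psi$ real, smooth and supported near $x$. Dividing by $N$ and letting $N\to\infty$, we get

$$\int\psi(y,0)^2\sum a_{jk}(y,0)\zeta_k\bar\zeta_j\,dy\ \ge\ c'|\zeta|^2\int\psi(y,0)^2\,dy,$$

with $c'>0$ independent of $\psi$. Now shrink the support of $\psi$ to $x$. ∎

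Thus $q$ is positive and homogeneous of degree $-3$. Polar coordinates turn (0.3) into

$$C_0=\int_\Sigma|b|^{d/3}m\,d\sigma,\qquad m(x)=(2\pi)^{-d}\operatorname{vol}\{\xi:q(x,\xi)>1\}.\tag{1.4}$$

The function $m$ is continuous, and it can be computed in any of our charts.

## 2. Estimates of s-numbers

For a bounded operator $S$ between Hilbert spaces, let $s_j(S)=\inf\{\|S-F\|:\operatorname{rank}F<j\}$. For compact $S$ these are the usual s-numbers. They satisfy $s_j(S^*)=s_j(S)$ and Ky Fan's inequalities

$$s_{j+k-1}(S+S')\le s_j(S)+s_k(S'),\qquad s_{j+k-1}(SS')\le s_j(S)s_k(S').$$

For $r\ge0$, put

$$[S]_r=\limsup_{j\to\infty}j^rs_j(S).$$

Then $[S]_0\le\|S\|$, and $[S]_0=0$ if $S$ is compact. Adding an operator of finite rank does not change $[S]_r$. Taking $k=j$ above gives, whenever the quantities on the right are finite,

$$[S+S']_r\le2^r\big([S]_r+[S']_r\big),\qquad[SS']_{r+r'}\le2^{r+r'}[S]_r[S']_{r'}.\tag{2.1}$$

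**Lemma 2.1** (Birman and Solomyak). *Suppose that $j^rs_j(S_h)\to c_h$ as $j\to\infty$, for each small $h>0$. If $c_h\to c_*$ and $[S-S_h]_r\to0$ as $h\to0$, then $j^rs_j(S)\to c_*$.*

*Proof.* For $0<\varepsilon<1$, $k=\lceil\varepsilon j\rceil$ and large $j$,

$$s_{j+k}(S_h)-s_k(S-S_h)\le s_j(S)\le s_{j-k}(S_h)+s_k(S-S_h).$$

So the lower and upper limits of $j^rs_j(S)$ lie between

$$(1+\varepsilon)^{-r}c_h-\varepsilon^{-r}[S-S_h]_r\quad\text{and}\quad(1-\varepsilon)^{-r}c_h+\varepsilon^{-r}[S-S_h]_r .$$

Let $h\to0$ and then $\varepsilon\to0$. ∎

The next lemma lets us discard sets of small measure.

**Lemma 2.2.** *Let $S=\sum_js_j(S)(\cdot,f_j)e_j$ with orthonormal sequences $(e_j)$, $(f_j)$, and let $[S]_r<\infty$ for some $r>0$. If $\|M\|\le1$ and $\limsup_j\|Me_j\|\le\delta$, where $0<\delta\le1$, then*

$$[MS]_r\le C_r\,\delta^{\,2r/(2r+1)}[S]_r .$$

*Proof.* Given integers $j,L\ge1$, write $S=S'+S''+S'''$, where the three parts contain the terms with index in $[1,j]$, $(j,Lj]$ and $(Lj,\infty)$. Then $\operatorname{rank}S'\le j$ and $\|S'''\|\le s_{Lj}(S)$. For large $j$, the Hilbert–Schmidt norm of $MS''$ is at most $2\delta(Lj)^{1/2}s_j(S)$. Since $s_j(\cdot)\le j^{-1/2}\|\cdot\|_{HS}$, it follows that

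$$s_{2j}(MS)\le2\delta L^{1/2}s_j(S)+s_{Lj}(S).$$

Hence $[MS]_r\le2^r(2\delta L^{1/2}+L^{-r})[S]_r$. Take $L=\lceil\delta^{-2/(2r+1)}\rceil$. ∎

From now on, $\alpha=3/(2d)$ and $\theta=2\alpha/(2\alpha+1)$.

**Lemma 2.3.** *For $g\in L_\infty(\Sigma)$,*

$$[gT]_\alpha\le C\,\|g\|_{L_2}^{\theta}\,\|g\|_{L_\infty}^{1-\theta}.$$

*In particular, $[T]_\alpha<\infty$.*

*Proof.* By a partition of unity and (2.1), it suffices to estimate $g\chi T$, where $\chi\in C_0^\infty(Q)$ and $Q\subset\Sigma$ is an open coordinate cube. Let $(e_\xi)$ be the orthonormal Fourier basis of $L_2(Q)$. As $\chi T$ is bounded into the periodic space $H^{3/2}$ over $Q$, we can write $\chi T=SB$ with $B$ bounded and $Se_\xi=(1+|\xi|)^{-3/2}e_\xi$. There are $O(N^d)$ frequencies with $|\xi|\le N$, so $[S]_\alpha<\infty$. Also $\|ge_\xi\|=|Q|^{-1/2}\|g\|_{L_2(Q)}$ for every $\xi$. If $g\ne0$ on $Q$, apply Lemma 2.2 with $M$ the multiplication by $g/\|g\|_{L_\infty}$. ∎

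## 3. Bounded coefficients

Fix finitely many disjoint open sets $U_i\subset\Sigma$, each with closure in a chart, that cover $\Sigma$ up to a null set. For small $h>0$, consider in each $U_i$ those open cubes $Q$ of the grid $h\mathbb Z^d$ whose closures lie in $U_i$. The part of $\Sigma$ outside all these cubes has measure tending to $0$ with $h$. Let $x_Q$ be the center of $Q$.

Choose $\eta=\eta(h)\in(0,h]$ so small that the boxes $B_Q=Q\times(0,\eta)$ lie in their charts and are disjoint subsets of $\Omega$. This is possible because cubes from different $U_i$ have disjoint closures. Below, constants $C$ are independent of $h$, whereas $C_h$ may depend on it.

Let $\iota=(Q,\xi)$ run through the pairs with $\xi\in(2\pi/h)\mathbb Z^d\setminus\{0\}$. Let $\tau_\iota,\kappa_\iota,\Lambda_\iota$ be given by (1.3) at $(x_Q,\xi)$. Define

$$e_\iota=h^{-d/2}e^{iy\cdot\xi}\ \text{ on }Q,\qquad w_\iota=h^{-d/2}e^{i(y\cdot\xi+t\tau_\iota)}\ \text{ on }B_Q,$$

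extended by zero to $\Sigma$ and $\Omega$ respectively. The $e_\iota$ are orthonormal and the $w_\iota$ are orthogonal. Our approximation to $T$ is

$$T_hf=\sum_\iota\Lambda_\iota^{-1}(f,w_\iota)\,e_\iota .$$

Its s-numbers are the numbers $p_\iota=\|w_\iota\|/\Lambda_\iota$, and

$$p_\iota^2=q(x_Q,\xi)\big(1-e^{-2\eta\kappa_\iota}\big).\tag{3.1}$$

**Lemma 3.1.** *Let $g\in L_\infty(\Sigma)$ have a constant value $g_Q$ on each cube $Q$. Then*

$$s_j(T_h^*gT_h)\,j^{3/d}\to\Big(\sum_Qh^d\,|g_Q|^{d/3}\,m(x_Q)\Big)^{3/d}\quad\text{as }j\to\infty .$$

*In particular (take $g=1$), $[T_h]_\alpha\le C$.*

*Proof.* We have $T_h^*gT_hf=\sum g_Q\Lambda_\iota^{-2}(f,w_\iota)w_\iota$, so the s-numbers are the numbers $|g_Q|p_\iota^2$. The last factor in (3.1) tends to $1$ as $|\xi|\to\infty$, and so does not affect their leading asymptotics.

If $g_Q\neq0$, the set $\{\xi:|g_Q|q(x_Q,\xi)>s\}$ is the dilate by $(|g_Q|/s)^{1/3}$ of the bounded Jordan measurable set $\{\xi:q(x_Q,\xi)>1\}$. As $s\to0$, it therefore contains

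$$s^{-d/3}\big(h^d|g_Q|^{d/3}m(x_Q)+o(1)\big)$$

points of $(2\pi/h)\mathbb Z^d$. Summing over the finitely many cubes gives the number of s-numbers exceeding $s$, and the assertion follows. ∎

**Proposition 3.2.** $[T-T_h]_\alpha\to0$ *as $h\to0$.*

*Proof.* Choose $\psi_Q\in C_0^\infty(Q)$ equal to $1$ on $Q$ outside a set of measure at most $h|Q|$. Choose $\chi\in C_0^\infty([0,\eta))$ equal to $1$ near $0$. Let both take values in $[0,1]$. Put $\varphi_Q=\psi_Q(y)\chi(t)$, $\varphi=\sum\varphi_Q$ and $\psi=\sum\psi_Q$. Then

$$T-T_h=(1-\psi)T-T_h(1-\varphi)+(\psi T-T_h\varphi),$$

and by (2.1) we may treat the three terms separately.

$1^\circ$ Since $\|1-\psi\|_{L_2(\Sigma)}\to0$, Lemma 2.3 gives $[(1-\psi)T]_\alpha\to0$.

$2^\circ$ The density $|w_\iota|^2/\|w_\iota\|^2$ on $B_Q$ is independent of $y$, and it concentrates at $t=0$ as $|\xi|\to\infty$. Therefore

$$\frac{\|(1-\varphi)w_\iota\|^2}{\|w_\iota\|^2}\to h^{-d}\int_Q(1-\psi_Q)^2\,dy\le h .$$

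Apply Lemma 2.2 to $T_h^*=\sum p_\iota(\cdot,e_\iota)\,w_\iota/\|w_\iota\|$, with $M=1-\varphi$ and $\delta=h^{1/2}$. Taking adjoints, we get $[T_h(1-\varphi)]_\alpha\le Ch^{\theta/2}$.

$3^\circ$ Let $f\in L_2(\Omega)$ and $u=Rf$. Fix $\iota=(Q,\xi)$, and put $a_{jk}^0=a_{jk}(x_Q)$. Derivatives and volume integrals are now taken in $B_Q$.

By (1.3), $w_\iota$ solves the frozen equation $\sum a^0_{jk}\partial_j\partial_kw_\iota=0$, and $\sum_ka_{nk}^0\partial_kw_\iota=-\Lambda_\iota e_\iota$ at $t=0$. As $(a^0_{jk})$ is Hermitian and $\Lambda_\iota$ is real, integration by parts gives

$$\Lambda_\iota(\psi Tf,e_\iota)_\Sigma=\sum_{j,k}\big(a^0_{jk}\partial_k(\varphi_Qu),\partial_jw_\iota\big).$$

On the other hand, (1.1) with $v=\varphi_Qw_\iota$ reads

$$(\varphi f,w_\iota)=\sum_{j,k}\big(a_{jk}\partial_ku,\partial_j(\varphi_Qw_\iota)\big)+\big((a_0+\mu)u,\varphi_Qw_\iota\big).$$

Subtracting, we obtain

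$$r_\iota:=\Lambda_\iota(\psi Tf,e_\iota)_\Sigma-(\varphi f,w_\iota)=\sum_{j=1}^n(g_j,\partial_jw_\iota)+(g_0,w_\iota),\tag{3.2}$$

where

$$g_j=\sum_k\Big((a^0_{jk}-a_{jk})\varphi_Q\,\partial_ku+a_{jk}^0\,u\,\partial_k\varphi_Q\Big),$$

$$g_0=-\sum_{j,k}a_{jk}\,\partial_j\varphi_Q\,\partial_ku-(a_0+\mu)\varphi_Qu .$$

These functions do not depend on $\xi$. In $\nabla g_j$, second derivatives of $u$ occur only with the factors $(a_{jk}^0-a_{jk})\varphi_Q$, which are bounded by $Ch$. Hence

$$\|g_0\|_{L_2(B_Q)}+\sum_{j=1}^n\|g_j\|_{H^1(B_Q)}\le Ch\|u\|_{H^2(B_Q)}+C_h\|u\|_{H^1(B_Q)}.\tag{3.3}$$

We have $\partial_jw_\iota=i\zeta_jw_\iota$ with $|\zeta|\le C|\xi|$. Since $g_j$ vanishes near the lateral sides of $B_Q$, we also have $(\partial_lg_j,w_\iota)=i\xi_l(g_j,w_\iota)$ for $l\le d$. Thus (3.2) yields

$$|r_\iota|\le|(g_0,w_\iota)|+C\sum_{j=1}^n\sum_{l=1}^d|(\partial_lg_j,w_\iota)| .$$

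Define a linear operator in $L_2(\Omega)$ by $Ef=\sum_\iota r_\iota\|w_\iota\|^{-2}w_\iota$, so that $\|Ef\|_0^2=\sum|r_\iota|^2/\|w_\iota\|^2$. Apply Bessel's inequality and (3.3) in each box, sum over the disjoint boxes, and use (1.2). The result is

$$\|Ef\|_0\le Ch\|f\|_0+C_h\|Rf\|_1 .$$

The operator $R:L_2(\Omega)\to H^1(\Omega)$ is compact, so the last term is at most $h\|f\|_0$ on a closed subspace of finite codimension. Consequently $[E]_0\le Ch$.

Finally, by the definition of $r_\iota$,

$$\big((\psi T-T_h\varphi)f,e_\iota\big)_\Sigma=\Lambda_\iota^{-1}r_\iota=(T_hEf,e_\iota)_\Sigma .$$

So every function in the range of $\psi T-T_h\varphi-T_hE$ is constant on each cube and zero elsewhere, and this operator has finite rank. By (2.1) and Lemma 3.1,

$$[\psi T-T_h\varphi]_\alpha=[T_hE]_\alpha\le2^\alpha[T_h]_\alpha[E]_0\le Ch .\qquad∎$$

*Proof of Theorem 0.1.* Write $G=S_1^*bS_2$ as in Lemma 1.1. Each term of $S_i-T$ is a product of $T$ with compact operators, so $[S_i-T]_\alpha=0$ by Lemma 2.3 and (2.1). In particular $[S_i]_\alpha<\infty$, and $[S_i-T_h]_\alpha\to0$ by Proposition 3.2.

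Let $b_h$ equal the mean value $b_Q$ of $b$ on each cube $Q$, and zero elsewhere. Then $\|b_h\|_{L_\infty}\le\|b\|_{L_\infty}$. Moreover $b_h\to b$ in $L_2(\Sigma)$: this is clear for continuous $b$, and follows in general because averaging is a contraction in $L_2$. By Lemma 2.3, $[(b-b_h)T]_\alpha\to0$.

Now write

$$G-T_h^*b_hT_h=(S_1-T_h)^*bS_2+T_h^*b(S_2-T)+T_h^*(b-b_h)T+T_h^*b_h(T-T_h).$$

Each term is a product of two factors, with $[\,\cdot\,]_\alpha$ bounded for one and tending to $0$ for the other. Since $2\alpha=3/d$, (2.1) gives

$$[G-T_h^*b_hT_h]_{3/d}\to0\quad\text{as }h\to0 .$$

Lemma 3.1 gives the asymptotics of $T_h^*b_hT_h$. Since $m$ is continuous and $b_h\to b$ boundedly in measure, the sums occurring there satisfy

$$\sum_Qh^d|b_Q|^{d/3}m(x_Q)=\int_\Sigma|b_h|^{d/3}m\,d\sigma+o(1)\to C_0 ,$$

by (1.4). Lemma 2.1 now shows that $s_j(G)j^{3/d}\to C_0^{3/d}$. ∎
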